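\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\I{\mathrm{Id}}
\def\e{\vec{\mathbf{e}}}
\def\f{\vec{\mathbf{f}}}
\def\GL{\mathbf{GL}_+(2,\R)}
\def\SL{\mathbf{SL}(2,\R)}
\def\SLZ{\mathbf{SL}(2,\Z)}
\def\Aff{\mathrm{Aff}_+}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
\large\bfseries Veech groups of flat surfaces\\ with finite area or prescribed topology
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
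\end{center}

\begin{abstract}
\noindent
We prove that a flat surface of finite area whose Veech group contains a lattice is a compact surface with finitely many points removed. Thus there are no lattice surfaces of finite area and infinite type. We also determine the topological surfaces whose tame flat structures realize all Veech groups of tame Loch Ness monsters: they are those of genus zero or infinity with self-similar space of ends. Finally, we realize $\SLZ$ on every non-compact surface without planar ends.
\end{abstract}

\section{Introduction}

The differentials of the orientation preserving affine homeomorphisms of a flat surface form its \emph{Veech group}. For compact surfaces this group is discrete, and when it is a lattice the geodesic flow satisfies Veech's dichotomy \cite{Ve}.

Przytycki, Schmith\"usen and Valdez \cite{PSV} classified the Veech groups of tame flat surfaces. Their examples have infinite area and are \emph{Loch Ness monsters}, that is, one-ended surfaces of infinite genus. We study what becomes of their result when the area is finite or the topology is different.

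\medskip
We use their notation. Let $\mathcal U\subset\GL$ be the set of matrices of operator norm less than $1$, and let
$$P=\left\{\begin{pmatrix}1&t\\0&s\end{pmatrix}\colon t\in\R,\ s>0\right\},\qquad P'=\langle P,-\I\rangle .$$
Call a subgroup of $\GL$ \emph{admissible} if it is countable and disjoint from $\mathcal U$, or conjugate to $P$, or conjugate to $P'$. By \cite[Theorems 1.1 and 1.2]{PSV}, the Veech group of a tame flat surface is admissible or equal to $\GL$, and each admissible group is the Veech group of a tame Loch Ness monster. This includes all lattices of $\SL$.

Our first theorem shows that with finite area no lattice can be realized in this way, even if one gives up tameness and allows any infinite topological type.

\begin{theorem}\label{area}
Let $S$ be a flat surface of finite area, not necessarily tame. If the Veech group of $S$ contains a lattice of $\SL$, then $S$ is obtained from a compact flat surface by removing finitely many points.
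\end{theorem}

\begin{corollary}\label{cor}
The Veech group of a tame non-compact flat surface of finite area is a discrete subgroup of $\SL$ of infinite covolume.
\end{corollary}

The existence of an infinite lattice surface of finite area is recorded as an open problem by Hooper and Trevi\~no \cite[Section 2]{HT}, and again by Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen \cite{A2}. Theorem \ref{area} settles it. For groups that do occur in finite area, see \cite{Ch,LS,A2}; for earlier discreteness criteria, see \cite{Bo}.

\medskip
Next we find the exact topological range of the realization theorem. All surfaces are connected and orientable. Self-similarity is recalled in Definition \ref{selfsim}.

\begin{theorem}\label{topology}
For a non-compact surface $\Sigma$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every admissible group is the Veech group of a tame flat surface homeomorphic to $\Sigma$.
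\item[(ii)] Some countable dense subgroup of $\SL$ is the Veech group of a flat surface, tame or not, homeomorphic to $\Sigma$.
\item[(iii)] $\Sigma$ has genus zero or infinity, and its space of ends is self-similar.
\end{enumerate}
The surfaces in (i) can be chosen complete.
\end{theorem}

Ram\'irez Maluendas and Valdez proved (i) for several families of surfaces without planar ends, and conjectured that it holds for every space of ends \cite[Question 0.1]{RV}. Theorem \ref{topology} decides every instance of their question. The closest earlier result is \cite[Theorem 1.12]{A1}, which realizes countable groups on the surfaces of infinite genus satisfying (iii), but does not assert tameness. The group $P$ is realized on all surfaces of infinite type in \cite[Theorem 1.15]{A1}. That (i) fails for some surfaces can also be deduced from the restrictions on isometry groups in \cite{A1}, which build on \cite{APV}.

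The obstruction in Theorem \ref{topology} comes from non-discreteness. It disappears for the modular group.

\begin{theorem}\label{modular}
Every non-compact surface without planar ends is homeomorphic to a complete square-tiled surface with Veech group $\SLZ$.
\end{theorem}

The case of two ends, Jacob's ladder, is listed as open in \cite{DHV} and \cite{A1}. We do not obtain the full list of Veech groups in finite area, nor on the surfaces violating (iii).

\medskip
Section \ref{prel} collects definitions and two general lemmas. Section \ref{finite} contains the proof of Theorem \ref{area}, which is complex analytic and is our main contribution. For Theorem \ref{topology}, we realize the uncountable groups in Section \ref{uncount} (Proposition \ref{PP}) and the countable ones in Section \ref{count} (Proposition \ref{realize}), where we also prove the converse (Proposition \ref{converse}). Theorem \ref{modular} is proved in Section \ref{mod}.

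\section{Preliminaries}\label{prel}

A \emph{flat surface} is a Riemann surface $S$ with a non-zero holomorphic $1$--form $\omega$. Off the zero set $Z(\omega)$ it has charts $(x,y)$ with $\omega=dx+i\,dy$, and hence a flat metric and an area form $dA$. It is \emph{tame} if each point added to $S$ by metric completion is a cone point of infinite angle \cite[Definition 2.2]{PSV}. In particular, complete flat surfaces are tame. We write $\Aff(S)$ for the group of orientation preserving affine homeomorphisms and $D\colon\Aff(S)\to\GL$ for the differential. For $g\in\GL$, the \emph{affine copy} $S_g$ is obtained by composing the charts of $S$ with $g$. We denote by $\e,\f$ the standard basis of $\R^2$.

\begin{lemma}\label{proper}
Let $S$ be a flat surface with countable Veech group. Let $K\subset S$ and $N\subset\GL$ be compact. Then $D$ takes only finitely many values on
$$\mathcal F=\{\phi\in\Aff(S)\colon D\phi\in N,\ \phi(K)\cap K\neq\emptyset\}.$$
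\end{lemma}

\begin{proof}
The maps in $\mathcal F$ are $\lambda$--bi-Lipschitz for a common $\lambda\geq1$. Let $r(q)>0$ be the supremum of the radii $\leq1$ of compact closed balls around $q\in S$. The function $r$ is continuous, and $r(\phi(q))\geq r(q)/\lambda$ for $\phi\in\mathcal F$.

Any sequence in $\mathcal F$ has a subsequence $(\phi_n)$ converging at some point of $K$. If $\{\phi_n(q)\}$ is relatively compact and $d(q,q')<r(q)/(2\lambda^2)$, then $\{\phi_n(q')\}$ is relatively compact too. By connectedness this holds at all points of $S$. The same applies to the inverses, so by Arzel\`a--Ascoli a subsequence converges locally uniformly to an element of $\mathcal F$.

Thus all sets of the form $\mathcal F$ are compact, and $\Aff(S)$ is a locally compact group. By Baire's theorem one of the countably many closed cosets of $\ker D$ has interior. So all of them are open, and finitely many cover $\mathcal F$.
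\end{proof}

Let $E$ be the space of ends of a surface and $E^g\subset E$ the closed set of ends accumulated by genus. The other ends are \emph{planar}. The genus and the pair $(E,E^g)$ determine the surface up to homeomorphism \cite{Ri}. Homeomorphisms between sets of ends, denoted by $\cong$, are always required to respect $E^g$. A \emph{copy} of a compact open set $C\subset E$ is an open subset of $E$ homeomorphic to $C$.

\begin{definition}[\cite{MR}]\label{selfsim}
The space $E$ is \emph{self-similar} if in every finite partition of $E$ into clopen sets some part contains a copy of $E$.
\end{definition}

The next lemma is a form of the equivalence between self-similarity and radial symmetry \cite[Theorem 5.2]{APV}. We write $\N Y$ for the disjoint union of countably infinitely many copies of $Y$.

\begin{lemma}\label{radial}
For $E\neq\emptyset$ the following are equivalent.
\begin{enumerate}
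\item[(a)] $E$ is self-similar.
\item[(b)] There is $e\in E$ such that, for each neighborhood $U$ of $e$, every compact open $C\subset E\setminus\{e\}$ has a copy in $U\setminus\{e\}$.
\item[(c)] There is $e\in E$ such that $Y=E\setminus\{e\}$ satisfies $Y\cong\N Y$.
\end{enumerate}
In (c) we have $e\in E^g$ unless $E^g=\emptyset$.
\end{lemma}

\begin{proof}
Assume (a). By compactness, some $e\in E$ has a copy of $E$ in each neighborhood. Let $\iota\colon E\to U$ parametrize such a copy. If $e\notin\iota(C)$, we are done. Otherwise $\iota^{-1}(e)$ is a second point with a copy of $E$ in each neighborhood. Then $E$, and so $U$, contains two disjoint copies of $E$, one of which misses $e$. This gives (b).

Assume (b). Partition $Y$ into countably many compact open sets. Choose inductively a sequence of disjoint copies of these sets in $Y$, converging to $e$, in which each set is used infinitely often. Their union is clopen in $Y$, so $Y\cong R\sqcup\N Y$ for some $R$. Hence
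$$Y\cong R\sqcup\N Y\sqcup\N Y\cong Y\sqcup\N Y\cong\N Y .$$

Assume (c) and let $U$ be a clopen neighborhood of $e$. Its complement meets only finitely many summands of $\N Y$. So $U\setminus\{e\}\cong R\sqcup\N Y$, with $R$ clopen in a finite union of summands. As $\N R$ is clopen in $\N Y$, we have $R\sqcup\N Y\cong\N Y\cong Y$. Adding the point $e$ gives $U\cong E$, whence (a). Finally, if $E^g\cap Y$ is non-empty, then it is non-compact and accumulates at $e$.
\end{proof}

A \emph{mark} is an embedded compact straight segment avoiding the singularities. A \emph{ray} is a properly embedded straight half-line avoiding the singularities; its direction points away from its endpoint. Given two disjoint marks with the same holonomy vector, or two disjoint rays with the same direction, we \emph{reglue} them by cutting along both and identifying the sides crosswise by translations. All new singularities have angle $4\pi$. Regluing marks on different surfaces gives their connected sum. Regluing rays on two topological planes gives a topological plane.

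\begin{remark}\label{sum}
Form the connected sum of a topological plane with surfaces $M_j$, along a locally finite family of disjoint discs. Its space of ends is the disjoint union of those of the $M_j$, compactified by one point. This point is accumulated by genus if and only if infinitely many $M_j$ have positive genus. If all $M_j$ have genus zero, so does the sum.
\end{remark}

\section{Veech groups in finite area}\label{finite}

Here we prove Theorem \ref{area}. A Riemann surface is \emph{analytically finite} if it is biholomorphic to the complement of a finite set in a compact one. A holomorphic $1$--form of finite area extends holomorphically over punctures. So we have to show that $S$ is analytically finite.

The plan is as follows. The affine copies of $S$ fit together into a complex surface $X$, on which the lattice acts. We consider holomorphic automorphic forms on $X$. If $S$ is not analytically finite, Poincar\'e series give infinitely many independent forms of one fixed weight. On the other hand, finite area bounds the variation of a form along the curves of $X$ on which the point of $S$ is constant. The foliation by these curves is not holomorphic, and this converts the bound into one in all directions. It follows that the forms of a given weight make up a finite dimensional space.

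\begin{lemma}\label{reduction}
It suffices to treat the case where $\omega$ has no zeros and a torsion-free lattice $\Gamma\subset\SL$ acts on $S$ by affine homeomorphisms $\overline g$ with $D\overline g=g$.
\end{lemma}

\begin{proof}
Let $S_0=S\setminus Z(\omega)$ and let $T$ be the kernel of $D$ on $\Aff(S_0)$. As a closed group of isometries, $T$ is a Lie group acting properly, and it acts freely. Its Lie algebra consists of complete constant vector fields. It is thus a subspace of $\R^2$ invariant under the Veech group, so it is $\R^2$ or $0$. In the first case $S_0$ is a finite area quotient of $\R^2$, hence a torus. In the second case $T$ is discrete, and it is finite because the area is finite.

By Selberg's lemma the Veech group contains a torsion-free lattice $\Gamma$, and $\Gamma\cong D^{-1}(\Gamma)/T$ acts on $S_0/T$. If $S_0/T$ is analytically finite, then so is its finite cover $S_0$, and hence so is $S$.
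\end{proof}

From now on $S$ has finite area, and $S$ and $\Gamma$ are as in Lemma \ref{reduction}.

\begin{construction}\label{X}
Let $\HH=\{\tau=s+it\colon t>0\}$ and $X=S\times\HH$. For a flat chart $(x,y)$ of $S$ put
$$w=x+\tau y .$$
A change of flat chart adds to $w$ an affine function of $\tau$. Hence the charts $(w,\tau)$ make $X$ a complex surface. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ put
$$j(g,\tau)=d-c\tau,\qquad g\tau=\frac{a\tau-b}{d-c\tau},\qquad g(p,\tau)=(\overline g(p),g\tau).$$
This action is holomorphic, since $(ax+by)+(g\tau)(cx+dy)=w/j(g,\tau)$. It is free and properly discontinuous, already on $\HH$. It preserves the measure $d\nu=t^{-2}\,dA\,ds\,dt$, and $\nu(X/\Gamma)<\infty$.

In the coordinates $(x,y,s,t)$ define the global vector fields
$$\xi=\tfrac12(\partial_s-i\partial_t),\qquad \eta=\frac{\partial_y-\bar\tau\,\partial_x}{2it}.$$
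In the coordinates $(w,\tau)$ they read
\begin{equation}\label{fields}
\xi=\partial_\tau+y\,\partial_w,\qquad \eta=\partial_w .
\end{equation}
We write $\Delta=t^2(\partial_s^2+\partial_t^2)=4t^2\bar\xi\xi$ and, for real $u$, $|\nabla u|^2=4t^2|\xi u|^2$. These are the hyperbolic Laplacian and squared gradient along the curves $\{p\}\times\HH$, and they are $\Gamma$--invariant.
\end{construction}

\begin{definition}
For an integer $k>0$, let $J_k$ be the space of holomorphic functions $F$ on $X$ such that
$$F(g(p,\tau))=j(g,\tau)^kF(p,\tau)\ \text{ for all }g\in\Gamma,\qquad \int_{X/\Gamma}t^{k/2}|F|\,d\nu<\infty .$$
\end{definition}

These are analogues of Jacobi forms of index zero. Theorem \ref{area} follows from the next two statements.

\begin{proposition}\label{few}
For every $k$ the space $J_k$ is finite dimensional.
\end{proposition}

\begin{proposition}\label{many}
If $S$ is not analytically finite, then some $J_k$ is infinite dimensional.
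\end{proposition}

We start with Proposition \ref{few}. Fix $k$ and put $c_0=k\,\nu(X/\Gamma)$. With a non-zero $F\in J_k$ we associate the smooth $\Gamma$--invariant function
$$u=\log(1+t^k|F|^2).$$
The point of the following lemma is that its bounds do not depend on $F$.

\begin{lemma}\label{global}
We have $\Delta u+k\geq0$ and, for every $M\geq0$,
$$\int_{X/\Gamma}(\Delta u+k)\,d\nu\leq c_0,\qquad \int_{\{u\leq M\}/\Gamma}|\nabla u|^2\,d\nu\leq 7c_0(1+M).$$
\end{lemma}

\begin{proof}
Off the zero set of $F$, which is nowhere dense and of measure zero, we have $u=\Psi(h)$, where $h=\log(t^k|F|^2)$ and $\Psi(r)=\log(1+e^r)$. Since $F$ is holomorphic on each $\{p\}\times\HH$, we have $\Delta h=-k$ there. As $0<\Psi'<1$, we get
\begin{equation}\label{convex}
\Delta u+k=\Psi''(h)|\nabla h|^2+k(1-\Psi'(h))\geq\Psi''(h)|\nabla h|^2\geq0 .
\end{equation}
Note that $u$ is integrable on $X/\Gamma$, because $0\leq u\leq 2t^{k/2}|F|$.

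Let $\chi\geq0$ be smooth and compactly supported on $\HH/\Gamma$. Write it as the sum of the $\Gamma$--translates of a non-negative $\rho\in C_c^\infty(\HH)$. We unfold, apply Tonelli's theorem and integrate by parts on each $\{p\}\times\HH$:
$$\int_{X/\Gamma}\chi(\Delta u+k)\,d\nu=\int_X(u\Delta\rho+k\rho)\,d\nu=\int_{X/\Gamma}(u\Delta\chi+k\chi)\,d\nu .$$
No integration by parts on $S$ is involved, so the ends of $S$ play no role.

Fix a smooth $\beta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $n$, let $\chi_n=\beta(t/n)$ in the standard coordinate of each cusp of $\HH/\Gamma$, and $\chi_n=1$ elsewhere. Then $\chi_n\to1$, while $\Delta\chi_n$ is uniformly bounded and tends to $0$ pointwise. Fatou's lemma and dominated convergence give the first bound.

Applying this bound and \eqref{convex} to the forms $e^{-n/2}F$, we obtain
$$\int_{X/\Gamma}\Psi''(h-n)|\nabla h|^2\,d\nu\leq c_0\qquad\text{for } n=0,1,2,\dots$$
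Where $h\leq0$, we have $|\nabla u|^2=e^h\Psi''(h)|\nabla h|^2\leq\Psi''(h)|\nabla h|^2$. Where $n-1<h\leq n$, we have $|\nabla u|^2\leq|\nabla h|^2\leq6\Psi''(h-n)|\nabla h|^2$. Since $h\leq u$, the second integral in the lemma is at most $c_0+6c_0\lceil M\rceil$.
\end{proof}

The function
$$v=u-k\log t=\log(t^{-k}+|F|^2)$$
is plurisubharmonic, because $-k\log t$ and $\log|F|^2$ are. So its Levi form $\mathcal L$, the Hermitian form given by the mixed second derivatives of $v$ in holomorphic coordinates, is positive semidefinite.

\begin{lemma}\label{levi}
We have $\mathcal L(\xi,\xi)=(\Delta u+k)/(4t^2)$, $\mathcal L(\eta,\eta)=\bar\eta\eta u$, and
\begin{equation}\label{key}
\eta u=2it\,\bigl(\mathcal L(\xi,\eta)-\bar\eta\xi u\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{fields}. Since $\bar\xi y=0$, we have $\mathcal L(\xi,\xi)=\bar\xi\xi v=\Delta v/(4t^2)$, and $\Delta v=\Delta u+k$. Clearly $\mathcal L(\eta,\eta)=\bar\eta\eta v$. Since $\bar\eta y=-1/(2it)$, we have
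$$\bar\eta\xi v=v_{\tau\bar w}+y\,v_{w\bar w}+(\bar\eta y)\,v_w=\mathcal L(\xi,\eta)-\frac{\eta v}{2it}.$$
Finally $\eta v=\eta u$ and $\bar\eta\xi v=\bar\eta\xi u$, as $u-v$ depends only on $t$.
\end{proof}

Fix a point $o=(p_0,i)\in X$ and a flat chart around $p_0$. Let $B_r$ be the Euclidean ball of radius $r$ around $o$ in the coordinates $(x,y,s,t)$. Choose $R<1/6$ so that the closure of $B_{3R}$ lies in the chart and embeds in $X/\Gamma$.

\begin{lemma}\label{doubling}
There is a constant $C$ such that $\sup_{B_{2R}}|F|\leq C\sup_{B_R}|F|$ for all $F\in J_k$.
\end{lemma}

\begin{proof}
We may assume $\sup_{B_R}|F|=1$. Below, $C$ denotes constants depending only on $k$, $R$ and $c_0$. Integrals are taken with respect to Lebesgue measure, which is comparable to $\nu$ on $B_{3R}$. Put $m(r)=1+\sup_{B_r}u$. Let $r\geq2R$ and $\eps>0$ satisfy $r+2\eps\leq3R$, and abbreviate $m=m(r+2\eps)$.

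\medskip\noindent\textbf{Step 1.} \emph{For every smooth complex function $\rho$ compactly supported in $B_{r+\eps}$,}
$$\Bigl|\int\rho\,\xi u\Bigr|+\Bigl|\int\rho\,\eta u\Bigr|\leq C\sqrt m\,\bigl(\eps^{-1}\sup|\rho|+\sup|d\rho|\bigr).$$

By Lemmas \ref{global} and \ref{levi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{horizontal}
\int_{B_{r+\eps}}|\xi u|\leq C\sqrt m,\qquad\int_{B_{r+\eps}}\mathcal L(\xi,\xi)\leq C .
\end{equation}
Take a non-negative cutoff function supported in $B_{r+2\eps}$, equal to $1$ on $B_{r+\eps}$, with second derivatives at most $C\eps^{-2}$. Integrating it against $\bar\eta\eta u\geq0$, and moving both derivatives onto the cutoff, gives
$$\int_{B_{r+\eps}}\mathcal L(\eta,\eta)\leq C\eps^{-2}m .$$
Since $|\mathcal L(\xi,\eta)|^2\leq\mathcal L(\xi,\xi)\mathcal L(\eta,\eta)$, it follows that
\begin{equation}\label{mixed}
\int_{B_{r+\eps}}|\mathcal L(\xi,\eta)|\leq C\eps^{-1}\sqrt m .
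\end{equation}
The field $\bar\eta$ differentiates only in $x,y$, and its coefficients depend only on $\tau$. So \eqref{key} gives
$$\int\rho\,\eta u=\int2it\,\bigl(\rho\,\mathcal L(\xi,\eta)+(\bar\eta\rho)\,\xi u\bigr).$$
The claim follows from \eqref{horizontal} and \eqref{mixed}.

\medskip\noindent\textbf{Step 2.} \emph{We have $m(r)\leq C\eps^{-5}\,m(r+2\eps)^{1/2}$.}

\medskip
Fix a smooth $\rho_1\geq0$ of integral $1$, compactly supported in the open unit ball of $\R^4$ and positive at $0$. Let $u_\eps$ be the convolution of $u$ with $\eps^{-4}\rho_1(\cdot/\eps)$. We have
$$u_x=2\,\mathrm{Re}\,\eta u,\quad u_y=2\,\mathrm{Re}(\tau\eta u),\quad u_s=2\,\mathrm{Re}\,\xi u,\quad u_t=-2\,\mathrm{Im}\,\xi u .$$
Hence Step 1 gives $|du_\eps|\leq C\eps^{-5}\sqrt m$ on $B_r$. Moreover $u_\eps(o)\leq C$ by the normalization of $F$, since $\eps<R$. Thus $u_\eps\leq C\eps^{-5}\sqrt m$ on $B_r$.

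The function $v$ satisfies the sub-mean value inequality on round balls in the coordinates $(w,\tau)$. On $B_{3R}$ these coordinates are bi-Lipschitz equivalent to $(x,y,s,t)$, and we have $|u-v|\leq C$ and $u\geq0$. Using balls whose radius is a small fixed multiple of $\eps$, we get $u\leq C(1+u_\eps)$ on $B_r$. This proves the claim.

\medskip\noindent\textbf{Step 3.} \emph{We have $m(2R)\leq C$.}

\medskip
Let $r_n=3R-2^{-n}R$. By Step 2, $\log m(r_n)\leq C(n+1)+\frac12\log m(r_{n+1})$. Therefore, for every $n$,
$$\log m(2R)\leq C\sum_{l=0}^{\infty}(l+1)2^{-l}+2^{-n}\log m(3R).$$
Since $m(3R)$ is finite, the last term tends to $0$. So $u$, and with it $|F|$, is bounded on $B_{2R}$ independently of $F$.
\end{proof}

We finish in the classical way, as for pseudoconcave quotients in \cite{AG}.

\begin{proof}[Proof of Proposition \ref{few}]
Since $X$ is connected, $\sup_{B_R}|F|$ is a norm on $J_k$. By Lemma \ref{doubling} and Montel's theorem its unit ball is totally bounded. Hence $J_k$ is finite dimensional.
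\end{proof}

We turn to Proposition \ref{many}. Let $\mathcal Q(S)$ be the Banach space of integrable holomorphic quadratic differentials on $S$, and let $\D$ be the unit disc. We need the following classical facts.
\begin{enumerate}
\item[(A)] $\mathcal Q(S)$ is finite dimensional if and only if $S$ is analytically finite. For a holomorphic universal covering $\pi\colon\D\to S$, the Poincar\'e series operator $\pi_*\colon\mathcal Q(\D)\to\mathcal Q(S)$ is bounded and onto. The differentials $q(\zeta)\,d\zeta^2$ with $q$ a polynomial are dense in $\mathcal Q(\D)$. See \cite{Kr,GL}.
\item[(B)] Let $\mu$ be measurable on $\C$, with $|\mu|\leq1$ and $\mu=0$ outside $\D$. For $\kappa\in\D$ there is a unique quasiconformal homeomorphism of $\C$ with Beltrami coefficient $\kappa\mu$ and expansion $\zeta+O(1/\zeta)$ at infinity. Its value at $\zeta$ is continuous in $(\zeta,\kappa)$ and holomorphic in $\kappa$. See \cite{AB}.
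\end{enumerate}
Step 1 below is Bers' construction of Poincar\'e series on his fiber space \cite{Be}.

\begin{proof}[Proof of Proposition \ref{many}]
As $S$ is not analytically finite, it has a holomorphic universal covering $\pi\colon\D\to S$.

\medskip\noindent\textbf{Step 1.} \emph{For every polynomial $q$ there is a holomorphic function $\Theta_q$ on $X$ with}
$$\Theta_q(\cdot,i)\,\omega^2=\pi_*(q\,d\zeta^2)\qquad\text{and}\qquad\sup_{\tau\in\HH}\ t\int_S|\Theta_q(\cdot,\tau)|\,dA<\infty .$$

Lift the complex structure of $X$, the fields $\xi,\eta$ and the form $dA$ to $\D\times\HH$. Write $\pi^*\omega=\varphi(\zeta)\,d\zeta$. With $z=x+iy$ we have
$$w=\frac{1-i\tau}{2}\bigl(z+\kappa(\tau)\bar z\bigr),\qquad\text{where }\ \kappa(\tau)=\frac{i-\tau}{i+\tau}\in\D .$$
So $w$, as a function of $\zeta$, has Beltrami coefficient $\kappa(\tau)\bar\varphi/\varphi$. Let $f(\cdot,\tau)$ be the map given by (B) for $\mu=\bar\varphi/\varphi$ on $\D$ and $\kappa=\kappa(\tau)$. Note that $f(\zeta,i)=\zeta$.

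On $\D\times\HH$ the continuous function $f$ is holomorphic in $w$ for fixed $\tau$, and holomorphic in $\tau$ for fixed $\zeta$. Thus $\bar\eta f=\bar\xi f=0$ in the sense of distributions. By \eqref{fields} and Weyl's lemma, $f$ is holomorphic. Since $f(\cdot,\tau)$ is univalent outside $\overline\D$ with expansion $\zeta+O(1/\zeta)$, Koebe's theorem gives $|f|\leq2$ on $\D\times\HH$. The area form of the coordinate $w$ is $t\,dA$, so
$$t\int_\D|\eta f|^2\,dA=\mathrm{area}\,f(\D,\tau)\leq4\pi .$$
Define
$$\Theta_q(p,\tau)=\sum_{\zeta\in\pi^{-1}(p)}q(f(\zeta,\tau))\,\bigl(\eta f(\zeta,\tau)\bigr)^2 .$$
Locally this is a series of holomorphic functions. By the area bound it converges absolutely in $L^1_{\mathrm{loc}}$, hence locally uniformly, and its sum has the two required properties.

\medskip\noindent\textbf{Step 2.} \emph{There are an integer $k>0$ and a holomorphic function $b$ on $\HH$ such that $b(i)=1$, $b(gi)=0$ for all $g\in\Gamma\setminus\{\I\}$, and $\int_\HH t^{k/2-3}|b|\,ds\,dt<\infty$.}

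\medskip
For large even $l$, the space of cusp forms of weight $l$ for our action of $\Gamma$ on $\HH$ has dimension at least two. Choose a non-zero cusp form $\vartheta$ vanishing at $i$, say to order $n$. It vanishes on the whole orbit of $i$, and $t^{l/2}|\vartheta|$ is bounded. Since $|\kappa|$ is bounded below away from $i$, the function $t^{l/2}|\vartheta\kappa^{-n}|$ is bounded too. Take $k=l+6$, and let $b$ be the multiple of $\vartheta\kappa^{-n}(\tau+i)^{-4}$ with $b(i)=1$. The integral is finite because $|\tau+i|^{-4}$ is integrable on $\HH$.

\medskip\noindent\textbf{Step 3.} \emph{For this $k$, the space $J_k$ is infinite dimensional.}

\medskip
By Steps 1 and 2 we have $\int_Xt^{k/2}|b\,\Theta_q|\,d\nu<\infty$. Hence the series
$$F_q(p,\tau)=\sum_{g\in\Gamma}j(g,\tau)^{-k}\,b(g\tau)\,\Theta_q(g(p,\tau))$$
converges absolutely in $L^1_{\mathrm{loc}}$, so locally uniformly, and $F_q\in J_k$. At $\tau=i$ only the term $g=\I$ survives, so $F_q(\cdot,i)\,\omega^2=\pi_*(q\,d\zeta^2)$. By (A) these differentials form a dense subspace of the infinite dimensional space $\mathcal Q(S)$.
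\end{proof}

Lemma \ref{reduction} and Propositions \ref{few} and \ref{many} prove Theorem \ref{area}.

\begin{proof}[Proof of Corollary \ref{cor}]
Affine homeomorphisms preserve the total area, so the Veech group lies in $\SL$. By \cite[Theorem 1.1]{PSV} it is countable. A compact set carrying more than half of the area meets all its images, so the group is discrete by Lemma \ref{proper}. If it were a lattice, then by Theorem \ref{area} metric completion would add a point of finite angle, contradicting tameness.
\end{proof}

\section{Uncountable Veech groups}\label{uncount}

We now begin the proof of Theorem \ref{topology}. Let $\Sigma$ satisfy (iii), let $E$ be its space of ends, and fix $e$ and $Y$ as in Lemma \ref{radial}(c).

\begin{proposition}\label{PP}
Every conjugate of $P$ or $P'$ is the Veech group of a complete flat surface homeomorphic to $\Sigma$.
\end{proposition}

We need two building blocks, which will serve again in Section \ref{count}. The first is a variant of the trees of surfaces used in \cite{RV,A1}.

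\begin{construction}\label{model}
Let $C\subset E$ be non-empty, compact and open, and fix a metric on $E$. We define a tree whose vertices are compact open subsets of $C$, with root $C$. For a vertex $V$ at depth $n$ choose $e_V\in V$, taking $e_V\in E^g$ if $V$ meets $E^g$. Partition $V\setminus\{e_V\}$ into at most countably many non-empty compact open sets of diameter at most $2^{-n}$. These are the children of $V$.

For each vertex $V$ take a flat plane with the marks $m_j$ joining $2j\e$ to $(2j+1)\e$, for $j\geq0$. For $j\geq1$, reglue $m_{3j}$ with the mark $m_0$ of the $j$th child, if there is one. If $e_V\in E^g$, also reglue $m_{3j+1}$ with $m_{3j+2}$ for all $j\geq0$; each such regluing adds a handle. Call the result $M(C)$.
\end{construction}

\begin{lemma}\label{modellemma}
The surface $M(C)$ is complete, its singularities have angle $4\pi$, and $P$ acts on it. Its space of ends is homeomorphic to $C$, and it has genus zero if $C\cap E^g=\emptyset$.
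\end{lemma}

\begin{proof}
Distinct marks in a plane are at distance at least $1$, so a Cauchy sequence eventually stays in at most two planes, and converges. The group $P$ fixes the horizontal axis pointwise and preserves its sides, so its action survives the regluing.

There is one end for each plane and one for each infinite branch of the tree. Send the end of the plane of $V$ to $e_V$, and the end of a branch to the common point of its vertices. This is a bijection onto $C$, under which $V$ corresponds to the clopen set of ends of the part built from $V$ and its descendants. The sets $V$ separate the points of $C$ and are clopen for both compact topologies, so the topologies agree. The part built from $V$ and its descendants is planar if $V$ misses $E^g$. Otherwise the plane of $V$ has infinitely many handles. As $E^g$ is closed, the ends accumulated by genus correspond exactly to $C\cap E^g$.
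\end{proof}

The second block makes the surface rigid. It is adapted from the decorated surface of \cite{PSV}.

\begin{construction}\label{L}
Let $L$ be the threefold cover of the flat plane branched over the origin, and let $O$ be its singularity, of angle $6\pi$. In polar coordinates $(r,\theta)$, with $\theta\in\R/6\pi\Z$, let $\ell_\theta$ be the ray $\{(r,\theta)\colon r\geq1\}$. Suppose that other surfaces are attached to $L$ only along finitely many rays $\ell_\theta$. Then the saddle connections issuing from $O$ are exactly the segments leading to the endpoints of these rays, since all other radial lines miss the cuts.
\end{construction}

\begin{proof}[Proof of Proposition \ref{PP}]
Let $M=M(E)$, built with $e_E=e$. Reglue the ray $(-\infty,-1]\e$ in its root plane with $\ell_\pi\subset L$, and call the result $S$. Reglue in addition the corresponding ray of $M_{-\I}$ with $\ell_{4\pi}$, and call the result $S'$. Both surfaces are complete. In each of them, $L$ and the root planes combine into one topological plane. By Remark \ref{sum}, their spaces of ends are obtained by adding one point to $Y$ and to $Y\sqcup Y\cong Y$. This point is accumulated by genus if $\Sigma$ has infinite genus, and otherwise the surfaces are planar. So both are homeomorphic to $\Sigma$.

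The action of $P$ lifts to $L$, fixing the horizontal rays from $O$ pointwise. Hence $P$ acts on $S$ and $S'$. The rotation of $L$ by $3\pi$ extends to $S'$, exchanging $M$ and $M_{-\I}$, with differential $-\I$.

On the other hand, $O$ is the only singularity of angle $6\pi$. The holonomy vectors of the saddle connections from $O$ form the set $\{-\e\}$ in $S$ and the set $\{\e,-\e\}$ in $S'$. The stabilizers of these sets in $\GL$ are $P$ and $P'$, which are therefore the Veech groups. Affine copies realize their conjugates.
\end{proof}

\section{Countable Veech groups}\label{count}

We keep the notation $\Sigma,E,e,Y$ of Section \ref{uncount}.

\begin{proposition}\label{realize}
Every countable subgroup $G\subset\GL$ disjoint from $\mathcal U$ is the Veech group of a complete flat surface homeomorphic to $\Sigma$.
\end{proposition}

As in \cite{PSV}, we glue affine copies of fixed pieces along a graph and keep them apart by buffers. However, we use a locally finite tree instead of a Cayley graph, and rays instead of marks. This yields a topological plane whatever $G$ is. The topology of $\Sigma$ is then added by connected sums.

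\begin{construction}\label{buffer}
Reglue $\ell_0\subset L$ with the ray $[1,\infty)\e$ of a flat plane, and $\ell_{\pi/2}$ with the ray $[1,\infty)\f$ of a second flat plane. The result is the \emph{buffer} $B$. Its \emph{entry} is the ray $(-\infty,0]\e$ of the first plane, and its \emph{exit} is the ray $(-\infty,0]\f$ of the second.

A path from the entry to the exit joins the two rays of the first plane and also the two rays of the second. So for $g\notin\mathcal U$ its length in $B_g$ is at least
\begin{equation}\label{width}
|g\e|+|g\f|\geq\|g\|\geq1 .
\end{equation}
\end{construction}

\begin{construction}\label{main}
Let $(a_n)_{n\in\Z}$ list all elements of $G$, with repetitions allowed. Consider the graph with vertex set $G\times\Z$ and two edges issuing from each $(g,n)$: one of the first kind, to $(g,n+1)$, and one of the second kind, to $(ga_n,n+1)$. It is connected and $4$--valent, and $G$ acts on it by left multiplication. Let $\mathcal T$ be its universal covering tree. We label each vertex of $\mathcal T$ by its image $(g,n)$.

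For $n\in\Z$, let $A^n$ be a flat plane with four disjoint rays, of directions
$$-\e,\quad-\e,\quad-\f,\quad-a_{n-1}^{-1}\f .$$
Such rays can be found far out on four distinct lines. We assign the first two rays to the outgoing edges of the first and second kind, and the last two to the incoming edges of the first and second kind.

For each vertex of $\mathcal T$ labeled $(g,n)$ take a copy of $A^n_g$, and for each edge issuing from it take a copy of $B_g$. Reglue the entry and the exit of each buffer with the rays assigned to its edge at the initial and the terminal vertex, respectively. The directions agree: they are $-g\e$ at the entry and $-g\f=-(ga_n)a_n^{-1}\f$ at the exit. Call the result $\Pi$.

If $Y\neq\emptyset$, partition it into non-empty compact open sets $C_1,C_2,\dots$ and put $M^n=M(C_n)$. If $\Sigma$ has infinite genus, let $M^0$ be a flat torus. Whenever $M^n$ is defined, choose a short mark on it, and a mark with the same holonomy vector on $A^n$, away from the rays. At each vertex labeled $(g,n)$, attach a copy of $M^n_g$ to $\Pi$ by regluing the corresponding marks. Call the result $S$.
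\end{construction}

\begin{lemma}\label{homeo}
The surface $S$ is complete and homeomorphic to $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{width}, a path of length less than $1$ cannot cross a buffer. As $\mathcal T$ is locally finite, a Cauchy sequence stays in finitely many pieces. These are complete, so it converges.

The surface $\Pi$ consists of simply connected pieces glued along lines in the pattern of a tree. It is thus simply connected and non-compact, hence a plane. The chosen marks form a locally finite family in $\Pi$. Each $n$ occurs in the labels of infinitely many vertices, as one sees by going alternately up and down in $\mathcal T$ without backtracking. By Remark \ref{sum}, the space of ends of $S$ is obtained by adding one point to $\N Y\cong Y$. If $\Sigma$ has infinite genus, the tori accumulate at this point, and $e\in E^g$. Otherwise $S$ has genus zero. In both cases $S$ is homeomorphic to $\Sigma$.
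\end{proof}

\begin{lemma}\label{rigid}
The Veech group of $S$ is $G$.
\end{lemma}

\begin{proof}
Each $g\in G$ lifts to an automorphism of $\mathcal T$ which changes labels $(g',n)$ into $(gg',n)$ and preserves the kinds of edges. The canonical maps between the corresponding affine copies fit together into an affine homeomorphism of $S$ with differential $g$.

The singularities of angle $6\pi$ are the points $O$ of the buffers. In a copy of $B_g$ exactly two saddle connections issue from $O$, with holonomy vectors $g\e$ and $g\f$. Any $\phi\in\Aff(S)$ maps the point $O$ of a copy of $B_\I$ to that of a copy of some $B_g$, with $g\in G$. So $D\phi$ maps $\{\e,\f\}$ to $\{g\e,g\f\}$. Since both determinants are positive, $D\phi=g$.
\end{proof}

Lemmas \ref{homeo} and \ref{rigid} prove Proposition \ref{realize}. With Proposition \ref{PP}, this shows that (iii) implies (i) in Theorem \ref{topology}. Since $\mathbf{SL}(2,\mathbb Q)$ is admissible, (i) implies (ii). The remaining implication is modeled on Hopf's argument for ends of groups; compare \cite{APV,A1} for isometric actions.

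\begin{proposition}\label{converse}
Let $S$ be a non-compact flat surface whose Veech group $G$ is a countable dense subgroup of $\SL$. Then $S$ has genus zero or infinity, and its space of ends $E$ is self-similar.
\end{proposition}

\begin{proof}
Call a sequence $(\phi_n)$ in $\Aff(S)$ \emph{escaping} if for each compact $K$ we have $\phi_n(K)\cap K=\emptyset$ for large $n$. By Lemma \ref{proper}, a sequence whose differentials are bounded and pairwise distinct is escaping. Such sequences exist, so every compact subsurface can be moved off itself. This excludes finite positive genus.

Fix $p\in S$. An escaping sequence has a subsequence along which $\phi_n(p)$ and $\phi_n^{-1}(p)$ tend to ends $a$ and $b$. We say that this subsequence has \emph{type} $(a,b)$. Its inverses have type $(b,a)$. Let $\Lambda$ be the set of ends occurring in types. It is non-empty and invariant under $\Aff(S)$.

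\medskip\noindent\textbf{Step 1.} \emph{If $(\phi_n)$ has type $(a,b)$ and $C\subset E\setminus\{b\}$ is compact, then $\phi_n(C)$ eventually lies in any given neighborhood of $a$.}

\medskip
Let $K\ni p$ be a compact connected subsurface, and let $U_a,U_b$ be the components of $S\setminus K$ containing $a$ and $b$. For large $n$ we have $\phi_n(K)\subset U_a$ and $\phi_n^{-1}(K)\subset U_b$. Then $\phi_n(S\setminus U_b)$ is connected, misses $K$ and contains $\phi_n(K)$. So it lies in $U_a$. It remains to take $K$ large.

\medskip\noindent\textbf{Step 2.} \emph{If $|\Lambda|\neq2$, then $E$ is self-similar.}

\medskip
If $\Lambda=\{e\}$, then $\Aff(S)$ fixes $e$, and Step 1 gives condition (b) of Lemma \ref{radial}.

Let $|\Lambda|\geq3$. There are types $(a,b)$ and $(a',b')$ with $a\neq a'$ and $b\neq b'$. Indeed, take a type with distinct entries and its reverse if there is one, and any two distinct types otherwise. There is also a type $(e,c)$ with $c\notin\{a,a'\}$. Split $E$ into clopen sets $C\not\ni b$ and $C'\not\ni b'$. By Step 1 we can move $C$ close to $a$ and $C'$ close to $a'$. This gives a copy of $E$ missing $c$, which can in turn be moved into any neighborhood of $e$. So $E$ is self-similar.

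\medskip\noindent\textbf{Step 3.} \emph{We have $|\Lambda|\neq2$.}

\medskip
Suppose $|\Lambda|=2$. A non-elementary non-discrete subgroup of $\SL$ contains an elliptic element of infinite order \cite[Theorem 8.4.1]{Bea}. After passing to an affine copy of $S$ and taking a square, we find $\phi\in\Aff(S)$ fixing $\Lambda$ pointwise, such that $D\phi$ is a rotation of infinite order. A subsequence of $(\phi^n)$ has some type $(a,b)$. Here $a\neq b$, since otherwise Step 1 would move the other point of $\Lambda$. So $\Lambda=\{a,b\}$.

Choose a compact connected $K\ni p$ which separates $a$ from $b$ and meets $\phi(K)$. The set $\bigcup_{n\in\Z}\phi^n(K)$ is connected and accumulates at both $a$ and $b$. For any $\psi\in\Aff(S)$ the set $\psi(K)$ also separates $a$ from $b$, so $\phi^{-n}\psi(K)$ meets $K$ for some $n$. Apply Lemma \ref{proper} to the rotation invariant set $N=\{g\in\SL\colon\|g\|\leq2\}$. It shows that $G\cap N$ lies in finitely many cosets of $\mathbf{SO}(2)$, which contradicts density.
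\end{proof}

This completes the proof of Theorem \ref{topology}.

\section{The modular group}\label{mod}

Let $\Sigma$ be a non-compact surface without planar ends. To prove Theorem \ref{modular} we form the fiber product of a torus with a Belyi map. For compact surfaces this is M\"oller's construction \cite{Mo}; see also \cite{Ni,EM}. We choose the Belyi map so that it is symmetric and the ends are unchanged.

\begin{construction}\label{origami}
Triangulate $\Sigma$, and call the triangles \emph{large}. Cone each large triangle from an interior point $v$, and then cone two of the three resulting triangles from interior points $v',v''$. The vertices $v$ and $v'$ are adjacent and have degrees $5$ and $3$.

For each triangle of the subdivision take six copies, one for each bijective labeling of its vertices by $0,1,\infty$. Glue copies of adjacent triangles whenever the labels on the common edge agree. We obtain a branched covering $\Sigma'\to\Sigma$ of degree $6$, and the symmetric group $\mathfrak S_3$ acts on $\Sigma'$ by relabeling.

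Let $\mathbb S$ be the sphere obtained by doubling a triangle with vertices $0,1,\infty$. Map each triangle of $\Sigma'$ linearly onto a face of $\mathbb S$, preserving the labels and the orientation. This defines a covering $\Sigma'\to\mathbb S$ branched only over the vertices, with finite local degrees. It is equivariant for the orientation preserving action of $\mathfrak S_3$ on $\mathbb S$.

Let $\mathbb T=\R^2/2\Z^2$. Identify $\mathbb T/\{\pm\I\}$ with $\mathbb S$ so that $\e,\f,\e+\f$ go to the vertices and $0$ goes to an interior point of a face. Let $S$ be the normalized fiber product of $\Sigma'$ and $\mathbb T$ over $\mathbb S$, with the flat structure pulled back from $\mathbb T$. It is tiled by unit squares, finitely many at each vertex, so it is complete.
\end{construction}

\begin{lemma}\label{ends}
The surface $S$ is homeomorphic to $\Sigma$.
\end{lemma}

\begin{proof}
Carrying a labeled triangle around one of its vertices of odd degree exchanges the labels of the other two. The transpositions coming from $v$ and $v'$ generate $\mathfrak S_3$. So the interior of each large triangle has connected preimage in $\Sigma'$. The double covering $S\to\Sigma'$ has a branch point in this preimage, over the image of $0\in\mathbb T$. Hence the preimage in $S$ is connected as well.

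It follows that $S$ is connected, and so is the preimage of each component of the complement of a finite union of large triangles. Thus the proper map $S\to\Sigma$ identifies the spaces of ends. Each neighborhood of an end of $\Sigma$ contains two closed curves with algebraic intersection number $1$. Their preimages have intersection number $12$, so $S$ has no planar ends.
\end{proof}

\begin{lemma}\label{sl2z}
The Veech group of $S$ is $\SLZ$.
\end{lemma}

\begin{proof}
An element $g\in\SLZ$ acts on $\mathbb T$ and induces an orientation preserving homeomorphism of $\mathbb S$ permuting the three vertices. Up to isotopy relative to three points, such a homeomorphism of the sphere is determined by the permutation. So it is isotopic to an element of $\mathfrak S_3$. That element lifts to $\Sigma'$, and by lifting the isotopy so does our homeomorphism. The lift and the map $g$ of $\mathbb T$ together define a homeomorphism of $S$ covering $g$. It is affine with differential $g$.

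The surface $S$ is complete and has singularities over all the vertices $v'$, so it has saddle connections. Their holonomy vectors generate a non-zero subgroup of $\Z^2$ invariant under the Veech group. Being invariant under $\SLZ$, this subgroup equals $n\Z^2$ for some $n\geq1$. Its stabilizer in $\GL$ is $\SLZ$.
\end{proof}

Lemmas \ref{ends} and \ref{sl2z} prove Theorem \ref{modular}.

\begin{thebibliography}{DHV}

\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem[AG]{AG} A. Andreotti and H. Grauert, \emph{Algebraische K\"orper von automorphen Funktionen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1961), 39--48.

\bibitem[APV]{APV} T. Aougab, P. Patel and N. Vlamis, \emph{Isometry groups of infinite-genus hyperbolic surfaces}, Math. Ann. \textbf{381} (2021), 459--498.

\bibitem[A1]{A1} M. Artigiani, A. Randecker, C. Sadanand, F. Valdez and G. Weitze-Schmith\"usen, \emph{Realizing groups as symmetries of infinite translation surfaces}, arXiv:2311.00158.

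\bibitem[A2]{A2} M. Artigiani, A. Randecker, C. Sadanand, F. Valdez and G. Weitze-Schmith\"usen, \emph{Veech groups of covers of the Chamanara surface}, arXiv:2504.00956, version dated November 2026.

\bibitem[Bea]{Bea} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[Be]{Be} L. Bers, \emph{Fiber spaces over Teichm\"uller spaces}, Acta Math. \textbf{130} (1973), 89--126.

\bibitem[Bo]{Bo} J. P. Bowman, \emph{Finiteness conditions on translation surfaces}, arXiv:1203.1903.

\bibitem[Ch]{Ch} R. Chamanara, \emph{Affine automorphism groups of surfaces of infinite type}, Contemp. Math. \textbf{355} (2004), 123--145.

\bibitem[DHV]{DHV} V. Delecroix, P. Hubert and F. Valdez, \emph{Infinite translation surfaces in the wild}, arXiv:2403.05424.

\bibitem[EM]{EM} J. Ellenberg and D. B. McReynolds, \emph{Arithmetic Veech sublattices of $\mathrm{SL}(2,\Z)$}, Duke Math. J. \textbf{161} (2012), 415--429.

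\bibitem[GL]{GL} F. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller theory}, Math. Surveys Monogr. 76, Amer. Math. Soc., 2000.

\bibitem[HT]{HT} W. P. Hooper and R. Trevi\~no, \emph{Indiscriminate covers of infinite translation surfaces are innocent, not devious}, Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1503.00389.

\bibitem[Kr]{Kr} I. Kra, \emph{Automorphic forms and Kleinian groups}, W. A. Benjamin, 1972.

\bibitem[LS]{LS} A. Lenzhen and J. Souto, \emph{Cyclic hyperbolic Veech groups in finite area}, arXiv:1706.06290.

\bibitem[MR]{MR} K. Mann and K. Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. \textbf{27} (2023), 2237--2296.

\bibitem[M\"o]{Mo} M. M\"oller, \emph{Teichm\"uller curves, Galois actions and $\widehat{GT}$-relations}, Math. Nachr. \textbf{278} (2005), 1061--1077.

\bibitem[Ni]{Ni} F. Nisbach, \emph{The Galois action on M-Origamis and their Teichm\"uller curves}, arXiv:1408.6769.

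\bibitem[PSV]{PSV} P. Przytycki, G. Schmith\"usen and F. Valdez, \emph{Veech groups of Loch Ness monsters}, Ann. Inst. Fourier \textbf{61} (2011), 673--687; arXiv:0906.5268.

\bibitem[RV]{RV} C. Ram\'irez Maluendas and F. Valdez, \emph{Veech groups of infinite-genus surfaces}, Algebr. Geom. Topol. \textbf{17} (2017), 529--560; numbering as in arXiv:1603.00503.

\bibitem[Ri]{Ri} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem[Ve]{Ve} W. A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

\end{thebibliography}
\end{document}
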